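\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\pt}{\partial_t}
\newcommand{\rr}{\sqrt{\rho}}
\newcommand{\rrn}{\sqrt{\rho_n}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\W}{\mathcal{W}_K}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\par\nopagebreak\smallskip}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Strong compactness for Quantum Navier-Stokes]{Strong compactness for the Quantum Navier-Stokes equations from the energy and entropy bounds alone}
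\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study sequences of weak solutions of the three dimensional Quantum Navier-Stokes system which obey only the energy and Bresch-Desjardins bounds. In the whole space we prove that $\rr u$ is compact in $L^2_{\loc}$ for all viscosities, all capillarities and all $\gamma>1$, with no extra integrability or strong convergence of the data. The reason is a gain of integrability: $\rho|u|^q$ is locally integrable for some $q>8/3$, and $q=3$ if $\gamma\le3$. On the torus we show, in the same generality, that kinetic energy can be lost in the limit only along closed geodesics contained in the vacuum. For $\gamma\le 3$ this gives strong compactness whenever the limiting initial density is bounded below on an open set that meets every closed geodesic.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the quantum Navier-Stokes (QNS) equations
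\begin{align}
&\pt\rho+\dive(\rho u)=0,\label{eq:qns1}\\
&\pt(\rho u)+\dive(\rho u\otimes u)+\nabla\rho^{\gamma}-2\nu\dive(\rho Du)-2\kappa^2\rho\nabla\left(\frac{\Delta\rr}{\rr}\right)=0,\label{eq:qns2}
\end{align}
posed in $(0,T)\times\Omega$, where $\Omega$ is $\R^3$ or $\T=\R^3/\mathbb Z^3$. Here $\rho\geq0$ is the density, $u$ is the velocity and $Du$ is the symmetric part of $\nabla u$. The constants $\nu>0$, $\kappa>0$ and $\gamma>1$ are arbitrary. The system is a Navier-Stokes-Korteweg model, obtained in \cite{BM} from a collisional Wigner equation. We ask whether a sequence of solutions with bounded energy has a subsequence for which
\begin{equation}\label{eq:goal}
\rrn u_n\to\rr u\quad\text{strongly in }L^2.
\end{equation}

The difficulty lies in the vacuum. The energy and the Bresch-Desjardins (BD) entropy \cite{BD,J} make $\rho$ and $\rho u$ compact. However, the viscosity degenerates with $\rho$, and these bounds seem to allow a vanishing amount of mass to carry a fixed amount of kinetic energy. When $\kappa=0$, Mellet and Vasseur \cite{MV} exclude this by propagating $\int\rho|u|^2\log(1+|u|^2)\,dx$. Their argument needs this quantity to be bounded initially and, in three dimensions, it needs $\gamma<3$.

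Antonelli and Spirito \cite{AS} applied the same idea to an effective velocity. They proved \eqref{eq:goal} for smooth positive solutions of \eqref{eq:qns1}-\eqref{eq:qns2} when $\kappa<\nu$ and $1<\gamma<3$. Their data have $\sqrt{\rho_n^0}u_n^0$ and $\nabla\sqrt{\rho_n^0}$ bounded in $L^{2+\tau}$, and $\nabla\sqrt{\rho_n^0}$ strongly convergent. Related existence results are in \cite{AS1,LZZ}.

Lacroix-Violet and Vasseur \cite{LV}, building on \cite{VY}, then obtained existence and stability on the torus for all $\nu,\kappa,\gamma$, in a class of solutions renormalized in the velocity. See \cite{AHS} for the whole space with a nonzero far field. The stability theorem of \cite{LV} gives convergence of $\rrn\varphi(u_n)$ for bounded $\varphi$, so it avoids \eqref{eq:goal} instead of proving it. More recently, global strong solutions from large regular data have been found when $\kappa=\nu$ and $\gamma<8/3$, see \cite{HMZ,GHL}. We know of no earlier result giving \eqref{eq:goal}, for the unmodified system, when $\gamma>3$ or when the data are merely bounded in energy.

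Our approach is to produce integrability instead of propagating it. A portion of fluid with speed $V\gg1$ and mass $V^{-2}$ is hardly deflected, so it leaves any bounded region in a time of order $1/V$. In $\R^3$ we turn this into a local bound on $\rho|u|^q$ with $q>8/3$, and \eqref{eq:goal} follows locally in space for all parameters. On the torus fast fluid cannot leave. There we prove that the defect in \eqref{eq:goal} is invariant under the geodesic flow and is carried by the vacuum. This settles the periodic problem for $\gamma\le3$ under a mild condition on the initial density. For $\gamma>3$ our periodic result is only partial, see Remark \ref{rem:open}.

Several tools are borrowed. Renormalization in the velocity comes from \cite{LV}, where weak solutions are shown to be renormalized in the presence of drag forces. We need this without drag, and use a convexity argument of Alt and Luckhaus \cite{AL}. Our multiplier goes back to Morawetz \cite{Mo} and to the moment lemma of Lions and Perthame \cite{LP}. In one dimension, where many entropies are available, local bounds on $\rho|u|^3$ are classical \cite{LPT,CP}. The defect measure is of DiPerna-Majda type \cite{DM}. Its invariance is analogous to that of semiclassical measures \cite{Ma}, and our condition on the density to the geometric control condition \cite{BLR}. For constant viscosity, tail estimates for the kinetic energy are obtained by other means in \cite{LZ}, and velocity truncations are used in \cite{WY} to derive energy balances.

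Section \ref{sect:defs} contains the definitions and the two theorems. In Section \ref{sect:apriori} we derive the estimates for a single solution. Section \ref{sect:main} contains the passage to the limit and two examples.

\section{Notations, Definitions and Main Results}\label{sect:defs}

\head{Notations}
We put $Q=(0,T)\times\Omega$ with $T<\infty$, write $\iint$ for the integral over $Q$, and abbreviate $L^p(0,T;X(\Omega))$ to $L^pX$. The subscript ``loc'' refers to the space variable only. We use $(\nabla u)_{ij}=\partial_ju_i$ and $(a\otimes b)_{ij}=a_ib_j$, and the divergence of a matrix acts on its second index. The symmetric part of a matrix $A$ is $A^s$. For $\beta:\R^3\to\R$, the gradient and the Hessian are $\beta'$ and $\beta''$.

A geodesic of $\T$ is the projection of a whole straight line. Its closure is a translate of a subtorus of positive dimension. Hence a closed subset of $\T$ contains a geodesic if and only if it contains a closed geodesic.

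\head{Weak Solutions}
We follow the formulation of \cite{LV}. The tensor $\sqrt\rho\,\nabla^2\log\rho$ is understood as
\[
\HH=2\nabla^2\rr-8\nabla\rho^{1/4}\otimes\nabla\rho^{1/4},\qquad\text{so that}\qquad
\rr\,\HH=\nabla^2\rho-4\nabla\rr\otimes\nabla\rr .
\]

\begin{definition}\label{def:ws}
Let $K>0$. A pair $(\rho,u)$, with $\rho\geq0$ and $u=0$ on $\{\rho=0\}$, is a weak solution of class $\W$ if the following hold.
\begin{enumerate}
\item There is $\TT\in L^2(Q)$, vanishing on $\{\rho=0\}$, such that
\begin{equation}\label{eq:T}
\nabla(\rho u)=\rr\,\TT+2\rr u\otimes\nabla\rr .
\end{equation}
\item Each of the following quantities is at most $K$:
\begin{gather*}
\|\rr\|_{L^\infty H^1},\qquad\|\rr u\|_{L^\infty L^2},\qquad\|\rho^{\gamma/2}\|_{L^\infty L^2},\\
\|\TT\|_{L^2(Q)},\qquad\|\nabla^2\rr\|_{L^2(Q)},\qquad\|\nabla\rho^{1/4}\|^2_{L^4(Q)},\qquad\|\nabla\rho^{\gamma/2}\|_{L^2(Q)}.
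\end{gather*}
\item With $\Sigma=2\nu\TT^s+\kappa^2\HH$, in the sense of distributions in $Q$,
\begin{equation}\label{eq:weak}
\pt\rho+\dive(\rho u)=0,\qquad
\pt(\rho u)+\dive(\rho u\otimes u)+\nabla\rho^\gamma=\dive(\rr\,\Sigma).
\end{equation}
\end{enumerate}
\end{definition}

The bounds in (2) are those given by the energy and the BD entropy. Smooth positive periodic solutions satisfy them, with $K$ depending only on $\nu,\kappa,\gamma$ and on the initial mass and energy. So do the solutions constructed in \cite{LV}. See \cite{J} and \cite[Section 1]{LV}.

By \eqref{eq:weak}, $\rho$ and $\rho u$ are continuous on $[0,T]$ with values in distributions. Their values at $t=0$ are the initial data $\rho^0$ and $\rho^0u^0$. The energy is
\[
E(t)=\int_\Omega\frac12\rho|u|^2+\frac{\rho^\gamma}{\gamma-1}+2\kappa^2|\nabla\rr|^2\,dx,
\]
and $E^0$ denotes the energy of the data. The energy is lower semicontinuous when $(\rho,\rho u)$ converges in distributions. Indeed, $\int\rho|u|^2=\sup_\varphi\int(2\rho u\cdot\varphi-\rho|\varphi|^2)$, and $4\int|\nabla\rr|^2$ is given by the same formula with $\nabla\rho$ in place of $\rho u$. We speak of a \emph{finite energy weak solution} if in addition
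\begin{equation}\label{eq:ei}
E(t)+2\nu\int_0^t\|\TT^s\|_{L^2}^2\,dt'\le E^0\quad\text{for a.e. }t.
\end{equation}

\head{Main Results}
Set
\[
q=\min\left\{3,\ 2+\frac{2\gamma}{3(\gamma-1)}\right\}.
\]
Thus $q=3$ for $\gamma\le3$, and $q>8/3$ for every $\gamma$.

\begin{theorem}\label{teo:R3}
Let $\Omega=\R^3$, $\nu>0$, $\kappa>0$ and $\gamma>1$. There is $C=C(K,T,\nu,\kappa,\gamma)$ such that every $(\rho,u)\in\W$ satisfies
\begin{equation}\label{eq:gain}
\int_0^T\!\!\int_{B_R(y)}\rho|u|^q\,dxdt\le CR\qquad\text{for all }y\in\R^3,\ R\geq1.
\end{equation}
Every sequence $\{(\rho_n,u_n)\}\subset\W$ has a subsequence for which, for some $(\rho,u)\in\W$,
\begin{equation}\label{eq:conv}
\begin{aligned}
&(\rho_n^0,\rho_n^0u_n^0)\to(\rho^0,\rho^0u^0)&&\text{in distributions},\\
&\nabla\rrn\to\nabla\rr&&\text{strongly in }L^2_{\loc}(Q),\\
&\rho_n^\gamma\to\rho^\gamma&&\text{strongly in }L^1_{\loc}(Q),
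\end{aligned}
\end{equation}
and
\begin{equation}\label{eq:convu}
\rrn u_n\to\rr u\quad\text{strongly in }L^2_{\loc}(Q).
\end{equation}
\end{theorem}

For a weak solution on $\T$, the function $\rho(t)$ is continuous for a.e.\ $t$. Among these times we single out
\[
\B=\{t\in(0,T):\ \rho(t)\text{ vanishes identically on some closed geodesic}\}.
\]

\begin{theorem}\label{teo:T3}
Let $\Omega=\T$, $\nu>0$, $\kappa>0$ and $\gamma>1$. Every sequence $\{(\rho_n,u_n)\}\subset\W$ has a subsequence for which \eqref{eq:conv} holds with some $(\rho,u)\in\W$, and which has the following properties. Let $\B$ be the set associated with $\rho$, and let $T_*=C_0K^2/\int\rho^0\,dx\in(0,\infty]$, where $C_0$ is an absolute constant.
\begin{enumerate}
\item One has $|\B|\le T_*$, and $\rrn u_n\to\rr u$ strongly in $L^2(((0,T)\setminus\B)\times\T)$.
\item Let $\gamma\le3$. Then $\rrn u_n\to\rr u$ strongly in $L^2((T_*,T)\times\T)$. The convergence is strong in $L^2(Q)$ under either of these conditions:
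\begin{enumerate}
\item $\rho^0\geq c_0>0$ a.e.\ on an open set which meets every closed geodesic;
\item the $(\rho_n,u_n)$ are finite energy weak solutions and $E_n^0\to E^0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

In both theorems, if the $(\rho_n,u_n)$ satisfy \eqref{eq:ei} and $E_n^0\to E^0$, then the limit satisfies \eqref{eq:ei}, by lower semicontinuity.

\begin{remark}
Condition (a) involves only the limiting initial density, and it allows vacuum. The initial kinetic energy may concentrate, and the initial velocities may oscillate. Condition (b) is included in order to recover the theorem of \cite{AS}. There $\rho^0$ is positive, so $\sqrt{\rho_n^0}u_n^0$ converges in measure, hence in $L^2$. Also $\sqrt{\rho_n^0}$ converges in $H^1\subset L^6$. Therefore $E_n^0\to E^0$.
\end{remark}

\begin{remark}\label{rem:open}
On the torus one would like \eqref{eq:convu} for every $\gamma>1$ whenever $\rho^0\not\equiv0$. We do not prove this. By Theorem \ref{teo:T3} it would follow from $|\B|=0$, which we leave open. Some condition is necessary, since the solutions $\rho_n=n^{-2}$, $u_n=ne_1$ violate \eqref{eq:convu}. The proof of part (2) uses $\gamma\le3$ only to know that $\rho$ and each $\rho_n$ belong to $L^{2\gamma-1}(Q)$. Thus, for smooth solutions and $\gamma>3$, part (2) still holds if the limit has this integrability.
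\end{remark}

\begin{remark}
The examples at the end of the paper show three things. The exponent $3$ in \eqref{eq:gain} cannot be raised in general. The convergence \eqref{eq:convu} need not be global in $\R^3$. On $\T$, without the BD bounds, a limit of solutions need not be a solution. We do not know whether $q$ is optimal for $\gamma>3$.
\end{remark}

\section{A priori estimates}\label{sect:apriori}
In this section $(\rho,u)\in\W$ is fixed. We begin with consequences of Definition \ref{def:ws}.

\begin{lemma}\label{lem:basic}
The following norms are bounded in terms of $K,T,\nu,\kappa$:
\begin{gather*}
\|\nabla\rr\|_{L^2L^6},\quad\|\nabla\rho\|_{L^\infty L^{3/2}},\quad\|\pt\rho\|_{L^2L^{3/2}},\quad\|\rho u\|_{L^2W^{1,3/2}},\\
\|\rho u\|_{L^{5/2}(Q)},\quad\|\rho^\gamma\|_{L^{5/3}(Q)},\quad\|\nabla\rho^\gamma\|_{L^1(Q)},\quad\|\Sigma\|_{L^2(Q)}.
\end{gather*}
\end{lemma}
\begin{proof}
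By Sobolev's inequality, $\rr\in L^\infty L^6$ and $\nabla\rr\in L^2L^6$. H\"older's inequality and \eqref{eq:T} then give $\nabla\rho,\rho u\in L^\infty L^{3/2}$ and $\nabla(\rho u)\in L^2L^{3/2}$. This bounds $\pt\rho$ as well. Since $W^{1,3/2}\subset L^3$, interpolation gives $\rho u\in L^{5/2}(Q)$. Finally $\rho^{\gamma/2}\in L^\infty L^2\cap L^2H^1\subset L^{10/3}(Q)$ and $\nabla\rho^\gamma=2\rho^{\gamma/2}\nabla\rho^{\gamma/2}$. The bound on $\Sigma$ is immediate.
\end{proof}

For a.e.\ $t$ we have $\sqrt{\rho(t)}\in H^2\subset C^{0,1/2}$. Hence $O_t=\{\rho(t)>0\}$ is open, and $\{\rho(t)\geq\delta\}$ is compact for each $\delta>0$. By \eqref{eq:T}, $u(t)\in H^1_{\loc}(O_t)$ with $\nabla u=\TT/\rr$. Derivatives of $u$ are always understood in this sense. Since $\rho\in W^{1,1}_{\loc}(Q)$, the chain rule gives, for $\phi\in C_c^\infty(0,\infty)$,
\begin{equation}\label{eq:rencont}
\begin{aligned}
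\pt\phi(\rho)+u\cdot\nabla\phi(\rho)&=-\phi'(\rho)\rr\,\tr\TT,\\
\pt(\rho\phi(\rho))+\dive(\rho\phi(\rho)u)&=-\phi'(\rho)\rho^{3/2}\tr\TT .
\end{aligned}
\end{equation}
We fix $\phi_k\in C_c^\infty(0,\infty)$ with $0\le\phi_k\le1$, $\phi_k=1$ on $[1/k,k]$, and $|r\phi_k'(r)|\le C$ uniformly in $k$.

The next lemma shows that every weak solution is renormalized. We state it for a general vector field, because it will also be applied to $\nabla\log\rho$.

\begin{lemma}\label{lem:ren}
Let $U$, $b$ be vector fields and $G$, $A$ matrix fields, all vanishing on $\{\rho=0\}$. Assume that $\rr U\in L^\infty L^2$, that $G,A\in L^2(Q)$, that $b\in L^1(Q)$, and that
\begin{equation}\label{eq:U}
\nabla(\rho U)=\rr\,G+U\otimes\nabla\rho,\qquad\pt(\rho U)+\dive(\rho U\otimes u)=\dive(\rr A)+b.
\end{equation}
Let $\beta\in C^2(\R^3)$ have bounded first and second derivatives. Let $\psi\in C^1(\overline Q)$ be bounded, with bounded derivatives, and vanish near $t=0$ and $t=T$. Then
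\begin{equation}\label{eq:ren}
\iint\rho\beta(U)(\pt\psi+u\cdot\nabla\psi)=\iint\rr A:(\beta'(U)\otimes\nabla\psi)+\psi A:(\beta''(U)G)-\psi\,b\cdot\beta'(U).
\end{equation}
\end{lemma}
\begin{proof}
As for $u$, we have $\rho U\in L^2W^{1,3/2}\subset L^2L^3$, and $U(t)\in H^1_{\loc}(O_t)$ with $\nabla U=G/\rr$.

\emph{Step 1: localization in the density.} Let $g\in C_c^\infty(0,\infty)$ vanish on $(0,\delta]$, and set $h=g(\rho)$. Then $h$ is bounded, $\nabla h\in L^2L^3\cap L^2L^6$ and $\pt h\in L^2L^{3/2}$. We claim that
\begin{equation}\label{eq:loc}
\pt(h\rho U)+\dive(h\rho U\otimes u)=\dive(h\rr A)-\rr A\nabla h+hb-g'(\rho)\rho^{3/2}U\tr\TT .
\end{equation}
Let $h_\eps$ be the mollification of $h$ in space at scale $\eps$, and let $\varphi\in C_c^\infty(Q;\R^3)$. The function $h_\eps\varphi$ is bounded, has bounded spatial gradient, and has time derivative in $L^2L^\infty$. It is therefore an admissible test function in the second equation of \eqref{eq:U}.

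Let $\eps\to0$. The terms with $\pt h_\eps$ and with $A\nabla h_\eps$ converge, because $\rho U\in L^2L^3$ and $\rr A\in L^2L^{3/2}$. The terms without derivatives of $h_\eps$ converge by dominated convergence. There remains
\[
\iint\rho\,(U\cdot\varphi)\,u\cdot\nabla h_\eps .
\]
On $\{\rho\geq\delta/4\}$ we have $\rho|U||u|\le C_\delta|\rho U||\rr u|\in L^2L^{6/5}$. This part converges to $\iint\rho(U\cdot\varphi)u\cdot\nabla h$.

If $\rho(t,x)<\delta/4$ and $\nabla h_\eps(t,x)\neq0$, then $\sqrt{\rho(t)}$ oscillates by at least $\sqrt\delta/2$ on $B_\eps(x)$. By the embedding $H^2\subset C^{0,1/2}$, the time $t$ lies in
\[
I_\eps=\{t:\|\sqrt{\rho(t)}\|_{H^2}^2\geq c\delta/\eps\}.
\]
Since $\|\rr\|_{H^2}^2$ is integrable in time, $|I_\eps|=o(\eps)$. Since $|\nabla h_\eps|\le C/\eps$, the contribution of $\{\rho<\delta/4\}$ is at most $C\eps^{-1}|I_\eps|\,\|\rho|U||u|\|_{L^\infty L^1}$, which tends to zero. Together with \eqref{eq:rencont}, this proves \eqref{eq:loc}.

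\emph{Step 2: the chain rule away from vacuum.} Fix $\phi=\phi_k$, and choose $g$ with $g(r)=1/r$ near $\supp\phi$. Put $W=h\rho U\in L^2L^3$. For a.e.\ $t$, $W(t)$ has compact support in $O_t$, and the product rule gives
\[
|\dive(W\otimes u)|\le C\big(|\rr u||G|+|\rr U||\TT|+|\rho U||\rr u||\nabla\rr|\big)\in L^1(Q).
\]
For the last product we used the spaces $L^2L^3$, $L^\infty L^2$ and $L^2L^6$. Thus \eqref{eq:loc} reads $\pt W=F+\dive J$, with $F\in L^1(Q)$ and $J=h\rr A\in L^2(Q)$. At the points where $\rho\in\supp\phi$,
\begin{equation}\label{eq:FJ}
W=U,\qquad J=\frac{A}{\rr},\qquad F=-(u\cdot\nabla)U+\frac{A\nabla\rho}{\rho^{3/2}}+\frac b\rho .
\end{equation}

Assume for now that $\beta$ is convex and that $0\le\psi\in C_c^\infty(Q)$. Set
\[
\zeta=\psi\rho\phi(\rho),\qquad Z=\psi\phi(\rho)\beta'(U).
\]
Then $\pt\zeta\in L^2L^{3/2}$ and $\zeta\beta'(W)=\rho Z\in L^\infty(Q)\cap L^2H^1$. By convexity, for small $|s|$,
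\[
\iint\zeta(t)\big[\beta(W(t+s))-\beta(W(t))\big]\geq\iint(\rho Z)(t)\cdot\big[W(t+s)-W(t)\big].
\]
Divide by $s$ and let $s\to0$. On the left, move the difference quotient onto $\zeta$ and use $\beta(W)\in L^2L^3_{\loc}$. On the right, the averages of $F$ and $J$ over $(t,t+s)$ converge in $L^1$ and in $L^2$ respectively. The two signs of $s$ give opposite inequalities, so
\[
-\iint\beta(U)\pt\zeta=\iint\rho Z\cdot F-\nabla(\rho Z):J
=\iint-\zeta u\cdot\nabla\beta(U)+b\cdot Z-\rr A:\nabla Z,
\]
where we used \eqref{eq:FJ}. We integrate the first term on the right by parts in $O_t$ and use \eqref{eq:rencont}. This yields
\[
\iint\rho\phi(\rho)\beta(U)(\pt\psi+u\cdot\nabla\psi)=\iint\rr A:\nabla Z-b\cdot Z+\psi\beta(U)\phi'(\rho)\rho^{3/2}\tr\TT .
\]

\emph{Step 3: removal of the cutoffs.} The terms containing $\phi_k'$ are dominated by
\[
C\big(\rr(1+|U|)|\TT|+|A||\nabla\rr|\big)\in L^1(Q),
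\]
and they tend to zero pointwise as $k\to\infty$. So \eqref{eq:ren} holds for convex $\beta$ and, by linearity, for all $\psi\in C_c^\infty(Q)$. If $\beta\in C_c^2$, then $\beta+\lambda\sqrt{1+|\xi|^2}$ is convex for large $\lambda$, so \eqref{eq:ren} holds for $\beta$ too. The general case follows by cutting off $\beta$ and $\psi$ at large scales and mollifying $\psi$. Dominated convergence applies, because $\rho(1+|U|)(1+|u|)$, $\rr A$, $|A||G|$ and $b$ are in $L^1(Q)$.
\end{proof}

With $U=u$, $G=\TT$, $A=\Sigma$ and $b=-\nabla\rho^\gamma$, we obtain
\begin{equation}\label{eq:renu}
\iint\rho\beta(u)(\pt\psi+u\cdot\nabla\psi)=\iint\rr\,\Sigma:(\beta'(u)\otimes\nabla\psi)+\psi\,\Sigma:(\beta''(u)\TT)+\psi\beta'(u)\cdot\nabla\rho^\gamma .
\end{equation}
The following estimate replaces the Mellet-Vasseur inequality.

\begin{lemma}\label{lem:gain}
Let $\Omega=\R^3$, and set $Y=\rr|u|+|\TT|$ and $\Pi=\rr+\rho^{5\gamma/6}$. For $y\in\R^3$ and $R\geq1$,
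\begin{multline}\label{eq:gain2}
\frac1R\int_0^T\!\!\int_{B_R(y)}\rho|u|^q\le C_\gamma\Big((1+T)\|\rr u\|_{L^\infty L^2}^2+\|Y\|_{L^2(Q)}\|\Sigma\|_{L^2(Q)}\\
+\|\Pi\|_{L^2(Q)}\big(\|Y\|_{L^2(Q)}+\|\nabla\rho^{\gamma/2}\|_{L^2(Q)}\big)\Big).
\end{multline}
\end{lemma}
\begin{proof}
We may take $y=0$. The field $a(x)=x/\sqrt{R^2+|x|^2}$ satisfies $|a|\le1$, $|\nabla a|\le C/R$ and
\begin{equation}\label{eq:a}
\xi\cdot\nabla a(x)\xi\geq\frac{R^2|\xi|^2}{(R^2+|x|^2)^{3/2}}\geq\frac{|\xi|^2}{3R}\one_{B_R}(x).
\end{equation}
Choose $0\le\chi\in C_c^\infty(1/2,4)$ with $\chi=1$ on $[1,2]$. For $V\in\{2,4,8,\dots\}$ define
\[
\beta^V_j(\xi)=V^{q-2}\chi(|\xi|/V)\xi_j,\qquad Z_V=\sum_{j=1}^3a_j(x)(\beta_j^V)'(u),\qquad S_V=\{V/2<|u|<4V\}.
\]
Each point of $Q$ lies in at most three of the sets $S_V$. On $S_V$ we have $V\le2|u|$. Since $R\geq1$, it follows that
\begin{equation}\label{eq:Z}
|Z_V|\le CV^{q-2}\one_{S_V},\qquad\rr|\nabla Z_V|\le CV^{q-3}Y\one_{S_V}.
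\end{equation}
Let $\eta\in C_c^\infty(0,T)$ satisfy $0\le\eta\le1$ and $\|\eta'\|_{L^1}\le2$. We use \eqref{eq:renu} with $\beta=\beta_j^V$ and $\psi=\eta a_j$, and sum over $j$:
\begin{multline}\label{eq:mor}
\iint\eta\rho V^{q-2}\chi(|u|/V)\,u\cdot\nabla a\,u\\
=-\iint\eta'\rho\,a\cdot\beta^V(u)+\iint\eta\rr\,\Sigma:\nabla Z_V+\iint\eta Z_V\cdot\nabla\rho^\gamma .
\end{multline}
We sum this over finitely many $V$. Because $q\le3$, we have $\sum_V|\beta^V(u)|\le C|u|^2$. So the first term on the right contributes at most $C\|\rr u\|^2_{L^\infty L^2}$. By \eqref{eq:Z}, the second contributes at most $C\iint Y|\Sigma|$.

For the pressure $p=\rho^\gamma$ we introduce a threshold $P\in(0,\infty]$, which may depend on $V$, and write
\begin{equation}\label{eq:split}
\iint\eta Z_V\cdot\nabla p=-\iint\eta\min(p,P)\dive Z_V+\iint\eta\one_{\{p>P\}}Z_V\cdot\nabla p .
\end{equation}
To justify the integration by parts, replace $\min(p,P)$ by $(\min(p,P)-\eps)_+$, which has compact support in $O_t$, and let $\eps\to0$. The bounds below provide the domination.

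If $\gamma\le3$, take $P=\infty$. Since $1\le2\gamma-1\le5\gamma/3$, we have $\rho^{\gamma-1/2}\le\Pi$. Therefore $p|\dive Z_V|\le C\,\Pi Y\one_{S_V}$.

If $\gamma>3$, take $P=V^{2\gamma/(\gamma-1)}$ and put $\sigma=(\gamma-3)/(6\gamma)\in(0,1)$. The definition of $q$ gives
\[
V^{q-3}=P^{-\sigma},\qquad V^{q-2}=P^{1/3}.
\]
Using $\min(p,P)\le p^{1-\sigma}P^\sigma$ and \eqref{eq:Z}, we find
\begin{align*}
\min(p,P)|\dive Z_V|&\le C\rho^{-1/2}p^{1-\sigma}Y\one_{S_V}=C\rho^{5\gamma/6}Y\one_{S_V},\\
\one_{\{p>P\}}|Z_V||\nabla p|&\le Cp^{1/3}\rho^{\gamma/2}|\nabla\rho^{\gamma/2}|\one_{S_V}=C\rho^{5\gamma/6}|\nabla\rho^{\gamma/2}|\one_{S_V}.
\end{align*}

In both cases the pressure contributes at most $C\iint\Pi\,(Y+|\nabla\rho^{\gamma/2}|)$ to the sum. The integrands on the left of \eqref{eq:mor} are nonnegative. We may therefore include all $V$ and let $\eta\uparrow1$. By \eqref{eq:a}, this bounds the part of the left side of \eqref{eq:gain2} where $|u|\geq2$. Where $|u|<2$, we use $|u|^q\le2|u|^2$.
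\end{proof}

The last lemma of this section is an auxiliary fact, needed only for part (2) of Theorem \ref{teo:T3}.

\begin{lemma}\label{lem:bal}
Let $\Omega=\T$ and $\rho\in L^{2\gamma-1}(Q)$. The latter always holds if $\gamma\le3$. Then $E'=-2\nu\|\TT^s\|_{L^2}^2$ in $\mathcal D'(0,T)$.
\end{lemma}
\begin{proof}
For $\gamma\le3$ the integrability follows from $2\gamma-1\le5\gamma/3$ and Lemma \ref{lem:basic}. In Lemma \ref{lem:ren}, suppose that $b=0$. Take $\psi=\psi(t)$ and $\beta(\xi)=\theta(\xi/L)|\xi|^2/2$, where $\theta\in C_c^\infty$ equals $1$ near the origin. The Hessians are uniformly bounded and tend to the identity as $L\to\infty$. Hence
\[
\frac{d}{dt}\int\frac12\rho|U|^2\,dx=-\int A:G\,dx .
\]
We apply this twice. First take $U=u$, $G=\TT$ and $A=\Sigma-\rho^{\gamma-1/2}I$. Then take $U=\nabla\rho/\rho$, $G=\HH$ and $A=-\TT^{\top}$. In the second case, the evolution equation in \eqref{eq:U} is the gradient of the continuity equation, rewritten by means of \eqref{eq:T}. Finally, \eqref{eq:rencont} with $\phi(r)=r^{\gamma-1}\phi_k(r)$ and $k\to\infty$ gives
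\[
\frac{d}{dt}\int\frac{\rho^\gamma}{\gamma-1}\,dx=-\int\rho^{\gamma-1/2}\tr\TT\,dx .
\]
Multiply the second identity by $\kappa^2$ and add the three. The pressure terms cancel. The terms with $\HH$ cancel because $\HH$ is symmetric.
\end{proof}

\section{Proof of Theorems \ref{teo:R3} and \ref{teo:T3}}\label{sect:main}
Let $\{(\rho_n,u_n)\}\subset\W$. The bounds of Section \ref{sect:apriori} hold uniformly in $n$, and we do not relabel subsequences.

\head{Convergence}
We first treat everything except large velocities. This part is standard, compare \cite{MV,AS,LV}.

\begin{lemma}\label{lem:conv}
There is a pair $(\rho,u)$, satisfying (1) and (2) of Definition \ref{def:ws}, such that along a subsequence:
\begin{enumerate}
\item $\rho_n\to\rho$ a.e.\ and in $C([0,T];L^1_{\loc})$, and $\rrn\to\rr$ in $L^2H^s_{\loc}$ for every $s<2$;
\item $\rho_nu_n\to\rho u$ in $C([0,T];\mathcal D')$, and $u_n\to u$ a.e.\ on $\{\rho>0\}$;
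\item $\rho_n^\gamma\to\rho^\gamma$ in $L^1_{\loc}(Q)$;
\item $\TT_n\one_{\{\rho>0\}}\rightharpoonup\TT$ in $L^2(Q)$, and $\rrn\Sigma_n\to\rr\,\Sigma$ in distributions.
\end{enumerate}
Moreover, $\rrn u_n\to\rr u$ in $L^2(S)$ for every bounded measurable set $S\subset Q$ such that
\begin{equation}\label{eq:tail}
\lim_{M\to\infty}\limsup_{n\to\infty}\int_S\rho_n|u_n|^2\one_{\{|u_n|>M\}}\,dxdt=0 .
\end{equation}
\end{lemma}
\begin{proof}
The bounds on $\nabla\rho_n$ and $\pt\rho_n$ and the Arzel\`a-Ascoli theorem give $\rho_n\to\rho$ in $C([0,T];L^1_{\loc})$. Hence $\rrn\to\rr$ in $C([0,T];L^2_{\loc})$, and interpolation with $L^2H^2$ proves (1). The bound in $L^{5/3}(Q)$ then gives (3).

The momenta are bounded in $L^2W^{1,3/2}\cap L^\infty L^1$, and their time derivatives are bounded in $L^2H^{-3}$. By the Aubin-Lions lemma they converge a.e., and they also converge in $C([0,T];\mathcal D')$. Their limit is $\rr\Lambda$, where $\Lambda$ is the weak-$*$ limit of $\rrn u_n$ in $L^\infty L^2$. We set $u=\Lambda/\rr$ on $\{\rho>0\}$ and $u=0$ elsewhere. This gives (2).

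Let $\TT$ be the weak limit of $\TT_n\one_{\{\rho>0\}}$. We can pass to the limit in \eqref{eq:T}, because $\rrn$ and $\nabla\rrn$ converge strongly, and $\nabla\rr=0$ a.e.\ on $\{\rho=0\}$. The same strong convergences and the identity $\rrn\HH_n=\nabla^2\rho_n-4\nabla\rrn\otimes\nabla\rrn$ give (4). The bounds of Definition \ref{def:ws} pass to the limit by lower semicontinuity.

Finally, let $\beta$ be bounded and continuous. Then $\rrn\beta(u_n)\to\rr\beta(u)$ a.e., including on $\{\rho=0\}$. The sequence is dominated by $C\rrn$, which converges in $L^2_{\loc}(Q)$, so it converges in $L^2_{\loc}(Q)$ too. Taking for $\beta$ the components of the projection onto $\overline{B_M}$, and using \eqref{eq:tail}, we obtain the last claim.
\end{proof}

Thus \eqref{eq:conv} holds, and every term of \eqref{eq:weak} converges except possibly $\dive(\rho_nu_n\otimes u_n)$.

\head{The whole space}
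\begin{proof}[Proof of Theorem \ref{teo:R3}]
Estimate \eqref{eq:gain} follows from Lemmas \ref{lem:basic} and \ref{lem:gain}. It implies
\[
\int_0^T\!\!\int_{B_R}\rho_n|u_n|^2\one_{\{|u_n|>M\}}\,dxdt\le CRM^{2-q}.
\]
Since $q>2$, Lemma \ref{lem:conv} gives \eqref{eq:convu}. The convective term therefore converges, and $(\rho,u)\in\W$.
\end{proof}

\head{The torus}
Let $X=\T\times\mathbb S^2$, with points $(x,e)$. For $f\in L^1(0,T;C(X))$ the integrals $\iint\rho_n|u_n|^2f(t,x,u_n/|u_n|)$ are bounded by $K^2\|f\|$. Along a subsequence there is thus a bounded, weakly-$*$ measurable family of measures $\mu_t$ on $X$ such that, for all such $f$,
\begin{equation}\label{eq:mu}
\iint\rho_n|u_n|^2f\Big(t,x,\frac{u_n}{|u_n|}\Big)\to\iint\rho|u|^2f\Big(t,x,\frac{u}{|u|}\Big)+\int_0^T\!\!\int_Xf\,d\mu_t\,dt .
\end{equation}
Let $\chi_M(\xi)=\chi_1(\xi/M)$, where $\chi_1$ is smooth, $0\le\chi_1\le1$, $\chi_1=0$ on $B_1$ and $\chi_1=1$ outside $B_2$. If the factor $1-\chi_M(u_n)$ is inserted on the left of \eqref{eq:mu}, dominated convergence applies as in Lemma \ref{lem:conv}, and no defect appears. Consequently
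\begin{equation}\label{eq:mu2}
\int_0^T\!\!\int_Xf\,d\mu_t\,dt=\lim_{M\to\infty}\lim_{n\to\infty}\iint\rho_n|u_n|^2\chi_M(u_n)f\Big(t,x,\frac{u_n}{|u_n|}\Big).
\end{equation}
In particular $\mu_t\geq0$. If $\mu_t=0$ for a.e.\ $t$ in a measurable set $I$, then \eqref{eq:tail} holds on $I\times\T$.

\begin{lemma}\label{lem:defect}
For a.e.\ $t$ the measure $\mu_t$ is supported in $\{\rho(t)=0\}\times\mathbb S^2$, and
\begin{equation}\label{eq:inv}
\int_Xe\cdot\nabla_xf\,d\mu_t=0\qquad\text{for all }f\in C^1(X).
\end{equation}
\end{lemma}
\begin{proof}
Put $N_n=\{|u_n|>M\}$. The energy bound gives
\begin{equation}\label{eq:small}
\int_{N_n}\rho_n\le\frac{TK^2}{M^2},\qquad\int_{N_n}\rho_n|u_n|\le\frac{TK^2}{M}.
\end{equation}
By Lemma \ref{lem:conv}(1) with $s>3/2$, we have $\rho_n\to\rho$ in $L^1(0,T;C(\T))$. So in \eqref{eq:mu2} we may take $f=\rho$, and then replace $\rho$ by $\rho_n$ on the right. By H\"older's inequality and Lemma \ref{lem:basic},
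\[
\int_{N_n}|\rho_nu_n|^2\le\Big(\int_{N_n}|\rho_nu_n|\Big)^{1/3}\Big(\iint|\rho_nu_n|^{5/2}\Big)^{2/3}\le CM^{-1/3}.
\]
Hence $\int_X\rho(t,x)\,d\mu_t=0$ for a.e.\ $t$, which is the first claim.

For the second, let $\alpha\in C^\infty(\mathbb S^2)$ and $\psi\in C_c^\infty(Q)$. We use \eqref{eq:renu} for $(\rho_n,u_n)$ with
\[
\beta(\xi)=|\xi|\chi_M(\xi)\alpha(\xi/|\xi|).
\]
This function vanishes for $|\xi|\le M$, and $|\beta|\le C|\xi|$, $|\beta'|\le C$, $|\beta''|\le C/M$. Therefore
\[
\Big|\iint\rho_n\beta(u_n)u_n\cdot\nabla\psi\Big|\le C\int_{N_n}\Big(\rho_n|u_n|+\rrn|\Sigma_n|+\frac{|\Sigma_n||\TT_n|}{M}+\rho_n^{\gamma/2}|\nabla\rho_n^{\gamma/2}|\Big).
\]
The first three terms are $O(1/M)$ by \eqref{eq:small}. The last is at most $CK(\int_{N_n}\rho_n^\gamma)^{1/2}$. It tends to zero as $M\to\infty$, uniformly in $n$, by interpolation between \eqref{eq:small} and the bound on $\rho_n$ in $L^{5\gamma/3}(Q)$. Now \eqref{eq:mu2} gives
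\[
\int_0^T\!\!\int_X\alpha(e)\,e\cdot\nabla\psi(t,x)\,d\mu_t\,dt=0 .
\]
Finite sums of products of a function of $x$ and a function of $e$, taken from suitable countable families, are dense in $C^1(X)$. This proves \eqref{eq:inv}.
\end{proof}

The set $\B$ is measurable. Indeed, by compactness of $X$, the functions vanishing on some geodesic form a closed subset of $C(\T)$. We next estimate its size.

\begin{lemma}\label{lem:B}
One has $|\B|\le T_*$. If $\rho^0$ satisfies condition (a) of Theorem \ref{teo:T3}, then
\[
\int_{\B}\frac{dt}{t}<\infty .
\]
\end{lemma}
\begin{proof}
Let $d(t)=\|\nabla\rho^{1/4}(t)\|_{L^4}^4$, so that $\int_0^Td\,dt\le K^2$. If $\rho(t)$ vanishes somewhere, Morrey's inequality gives $\int\rho^0\,dx\le\|\rho(t)\|_{L^\infty}\le C_0d(t)$. Integrating over $\B$ proves the first claim.

Let $\omega$ be the open set in (a). Its complement is closed and contains no closed geodesic, so $\omega$ meets every geodesic. By compactness of $X$, there is $\ell\in(0,1/10)$ such that every geodesic passes through a point $x_0$ with $B_{3\ell}(x_0)\subset\omega$.

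Fix $t\in\B$ with $d(t)<\infty$. Choose such a point $x_0$ on a geodesic along which $\rho(t)=0$. Use orthonormal coordinates $(z,y)\in\R\times\R^2$ centered at $x_0$, with the $z$ axis along the geodesic. For $0<r<\ell$, let $\zeta$ be a cutoff equal to $1$ on $\{|z|\le\ell,\ |y|\le r\}$, supported in $\{|z|\le2\ell,\ |y|\le2r\}$, and with $|\nabla\zeta|\le C/r$. Set $m(s)=\int\rho(s)\zeta^2\,dx$.

The continuity equation gives $|m'|\le CKr^{-1}m^{1/2}$. Hence
\[
m(0)^{1/2}\le m(t)^{1/2}+CKt/r .
\]
By (a), $m(0)\geq c_0\ell r^2$. On the other hand, $\rho^{1/4}(t)$ vanishes at the center of each disc $\{z\}\times\{|y|<2r\}$. Morrey's inequality in two dimensions gives, for a.e.\ $z$,
\[
\sup_{|y|<2r}\rho(t,z,y)\le Cr^2\int_{|y|<2r}|\nabla\rho^{1/4}(t,z,y)|^4\,dy .
\]
Thus $m(t)\le Cr^4d(t)$, and we arrive at
\[
\sqrt{c_0\ell}\;r\le Cr^2d(t)^{1/2}+CKt/r .
\]
For small $t$ we may choose $r^2=2CKt/\sqrt{c_0\ell}$. This gives $d(t)\geq c/t$, with $c>0$ independent of $t$. Since $d$ is integrable, the second claim follows.
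\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:T3}]
Let $\varphi\in C_c^\infty(Q;\R^3)$, and take $f=e\cdot\nabla_x(e\cdot\varphi)$ in \eqref{eq:mu}. By \eqref{eq:inv} the defect term vanishes, so
\[
\iint\rho_nu_n\otimes u_n:\nabla\varphi\to\iint\rho u\otimes u:\nabla\varphi .
\]
Hence $(\rho,u)\in\W$.

By \eqref{eq:inv}, the integral $\int_Xf(x+se,e)\,d\mu_t$ does not depend on $s$. So $\mu_t$, and with it its support, is invariant under the geodesic flow. If $\mu_t\neq0$, Lemma \ref{lem:defect} shows that the closed set $\{\rho(t)=0\}$ contains a geodesic, and hence a closed geodesic. Therefore
\begin{equation}\label{eq:good}
\mu_t=0\quad\text{for a.e. }t\notin\B .
\end{equation}
With Lemmas \ref{lem:conv} and \ref{lem:B}, this proves (1).

Now let $\gamma\le3$, and put $\Theta(t)=\frac12\mu_t(X)$. By \eqref{eq:conv} and \eqref{eq:mu}, $E_n\rightharpoonup E+\Theta$ weakly-$*$ in $L^\infty(0,T)$. We apply Lemma \ref{lem:bal} to $(\rho_n,u_n)$ and to $(\rho,u)$. For $0\le\eta\in C_c^\infty(0,T)$, Lemma \ref{lem:conv}(4) gives
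\[
\int_0^T\Theta\,\eta'\,dt=2\nu\lim_{n\to\infty}\iint\eta\big(|\TT_n^s|^2-|\TT^s|^2\big)\geq0 .
\]
So $\Theta$ agrees a.e.\ with a nonnegative nonincreasing function. By \eqref{eq:good}, it vanishes a.e.\ on $(t,T)$ as soon as $(0,t)\setminus\B$ has positive measure. By Lemma \ref{lem:B}, this is the case for every $t>T_*$ and, under (a), for every $t>0$.

Finally, assume (b). Passing to the limit in \eqref{eq:ei} gives
\[
\Theta(t)+E(t)+2\nu\int_0^t\|\TT^s\|_{L^2}^2\,dt'\le E^0\quad\text{for a.e. }t .
\]
By Lemma \ref{lem:bal}, the sum of the last two terms on the left is a.e.\ equal to a constant. Letting $t\to0$ and using lower semicontinuity, we see that this constant is at least $E^0$. Hence $\Theta=0$. In each case, \eqref{eq:mu2} and Lemma \ref{lem:conv} give the stated strong convergence.
\end{proof}

\head{Two examples}
\emph{The exponent $3$.} Let $\Omega=\R^3$, $\nu=\kappa=1$ and $1<\gamma<8/3$. Suppose that $0<\rho^0\in L^1\cap H^3$ and $u^0\in H^2$, and that $v^0=\nabla\log\rho^0$ satisfies $v^0\in L^\infty$, $\nabla v^0\in H^1$ and $(\rho^0)^{\gamma-1}v^0\in L^2$. Then there is a global strong solution, obeying the energy and BD estimates \cite[Theorem 1.1 and Section 2]{GHL}.

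Take $\rho^0=\eps^2(1+|x|^2)^{-N}$, with $N$ large and fixed, and $u^0=0$. The mass and the energy are $O(\eps^2)$. The Galilean transforms
\[
\rho_\eps(t,x)=\rho(t,x-te_1/\eps),\qquad u_\eps(t,x)=u(t,x-te_1/\eps)+e_1/\eps
\]
are therefore in $\W$, with $K$ independent of $\eps$. For $0<t<\eps$ and $\eps$ small, the continuity equation shows that $\rho(t)$ has mass at least $c\eps^2$ in $B_2$. The mass of the set $\{|u|>1/(2\eps)\}$ is $O(\eps^4)$. Hence
\[
\int_0^\eps\!\!\int_{B_3}\rho_\eps|u_\eps|^r\,dxdt\geq c\,\eps^{3-r},
\]
and \eqref{eq:gain} fails for every exponent $r>3$. Moreover $\rho_\eps\to0$, while $\int\rho_\eps|u_\eps|^2\,dx$ stays bounded away from zero. So \eqref{eq:convu} does not hold globally in space.

\smallskip
\emph{The BD bounds.} Let $\nu,\kappa,\gamma$ be arbitrary, and set $P_\lambda(z)=1-\lambda z^2+z^{2\gamma}/(\gamma-1)$. Let $\lambda_*$ be the value for which $P_\lambda$ has a double positive zero. For $\lambda>\lambda_*$, the solution of
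\[
4\kappa^2f''=P_\lambda'(f),\qquad f(0)=0,\qquad\sqrt2\kappa f'(0)=1
\]
forms a positive arch over an interval $(0,L(\lambda))$, and on it $2\kappa^2(f')^2=P_\lambda(f)\le1$. The length $L$ is continuous in $\lambda$. It tends to $\infty$ as $\lambda\downarrow\lambda_*$, and to $0$ as $\lambda\to\infty$. On each arch, the momentum flux of $\rho=f^2$, $u=0$ is
\[
\rho^\gamma-\kappa^2\rho''+4\kappa^2(f')^2=f^{2\gamma}+2\kappa^2\big((f')^2-ff''\big)=1 .
\]
On $\T$, let $\rrn$ be the function of $x_1$ made of one arch of length $1/2$ followed by $n$ arches of length $1/(2n)$, and let $u_n=0$. Since $\rho_n'$ is continuous, the flux equals $1$ in the sense of distributions. These are stationary distributional solutions with bounded energy, and they satisfy \eqref{eq:ei}, but $\rrn\notin H^2$. They converge uniformly to the first arch extended by zero. The flux of this limit is $\one_{(0,1/2)}(x_1)$, so it is not a solution. Thus bounded energy and the energy inequality alone do not give compactness.

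\end{document}
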